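# A Bernstein-von Mises theorem with a bias for the rank likelihood of interval-censored data

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

In many studies an event is never seen to happen. Subjects are inspected from time to time, and we only learn between which two inspections the event occurred. Regression models for such data are usually semiparametric. A finite-dimensional parameter describes the effect of the covariates, and the baseline distribution is left unspecified.

The baseline can either be estimated or be eliminated. Without censoring, the ranks of the event times eliminate it, and in the Cox model their probability is the partial likelihood. With interval censoring the ranks are only partly known. The classical proposal is to add up the probabilities of all rankings that are compatible with the data, and to treat the sum as a likelihood. It needs no tuning parameter and no prior on the baseline.

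This proposal is more than thirty years old. To our knowledge, its asymptotic validity has remained open. In this paper we settle the question for continuously distributed inspection times, and the answer is negative. The estimator and the posterior are asymptotically normal with the efficient variance, but they have a bias of the same order as their standard deviation. We compute this bias and show how to remove it.

### 1.1 Transformation models

Let $T$ be an event time and $X\in\mathbb R^d$ a covariate. In a linear transformation model
$$F(c\mid x):=P(T\le c\mid X=x)=\Psi\big(h_0(c)+\theta_0^Tx\big).$$
Here $\Psi$ is a known distribution function with density $\psi$, and $h_0$ is an unknown increasing function. The parameter of interest is $\theta_0$. The proportional hazards, proportional odds and probit models have this form. The latent variable $Z=h_0(T)$ has conditional density $\psi(z+\theta_0^Tx)$.

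A subject is inspected at times $C_1<\dots<C_N$ in an interval $[a,b]$. The number $N$ may be random, and $(N,C)$ is independent of $T$ given $X$. Put $C_0=-\infty$ and $C_{N+1}=\infty$. Let $(L,R]$ be the interval $(C_{j-1},C_j]$ that contains $T$. We observe independent copies $O_1,\dots,O_n$ of $O=(X,N,C,L,R)$, with law $P_0$. With the convention $h(\pm\infty)=\pm\infty$, the likelihood of one observation is
$$p_{\theta,h}(O)=\Psi\big(h(R)+\theta^TX\big)-\Psi\big(h(L)+\theta^TX\big),\qquad p_0:=p_{\theta_0,h_0}.$$

Whatever $h_0$ is, the latent variables lie in the set
$$D_n=\{z\in\mathbb R^n:\ z_i<z_k\text{ whenever }R_i\le L_k\}.$$
The *rank likelihood*, also called the marginal likelihood, is
$$M_n(\theta)=\int_{D_n}\prod_{i=1}^n\psi(z_i+\theta^TX_i)\,dz.$$
A prior density $\pi$ on the parameter set $\Theta$ gives a posterior $\Pi_n$ with density proportional to $\pi M_n$. We write $\hat\theta_n$ for a maximiser of $M_n$ over $\Theta$.

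The sets $D_n$ belonging to different outcomes overlap. Hence the usual argument that a score has mean zero does not apply to $M_n$.

### 1.2 Semiparametric efficiency

Perturbing $h_0$ in a direction $w\in L_2[a,b]$ gives the score
$$\mathcal Aw(O)=\frac{\psi(h_0(R)+\theta_0^TX)\,w(R)-\psi(h_0(L)+\theta_0^TX)\,w(L)}{p_0(O)},$$
where terms at $\pm\infty$ are zero. The score for $\theta$ is $\dot\ell=X\,\mathcal A1$. The *least favourable direction* $w^*:[a,b]\to\mathbb R^d$ minimises $P_0|\dot\ell+\mathcal Aw|^2$. The efficient score and the efficient information are
$$\tilde\ell=\dot\ell+\mathcal Aw^*,\qquad \tilde I=P_0\tilde\ell\tilde\ell^T.$$
The efficient score is orthogonal to every $\mathcal Aw$.

Let $\mathbb P_n$ be the empirical measure and $\mathbb G_n=\sqrt n(\mathbb P_n-P_0)$. An estimator $T_n$ is efficient if $\sqrt n(T_n-\theta_0)=\tilde I^{-1}\mathbb G_n\tilde\ell+o_P(1)$; see [vdV98, Chapter 25]. The usual Bernstein-von Mises theorem says that the posterior of $\sqrt n(\theta-\theta_0)$ is close to $N(\tilde I^{-1}\mathbb G_n\tilde\ell,\tilde I^{-1})$. This is what makes credible sets into confidence sets.

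### 1.3 Earlier work

Kalbfleisch and Prentice [KP73] derived Cox's likelihood from the ranks. Bickel and Ritov [BR97] showed that the ranks lose no information in uncensored transformation models. Hoff, Niu and Wellner [HNW14] did the same for Gaussian copulas. Both papers use that ranks are invariant under increasing maps. Hoff and Basu [HB26] study the efficiency of a rank likelihood for ordinal responses, where all subjects share the same cut points.

For interval-censored data, Self and Grossman [SG86] derived tests from the sum over compatible rankings. Satten [Sat96] and Goggins et al. [GFSZ98] maximised this sum in the Cox model. Gu, Sun and Zuo [GSZ05] extended the method to transformation models. They supported it by simulations and by a heuristic argument that the score has mean zero. Gu, Wu and Huang [GWH14] later gave an asymptotic theory for right-censored and for left-censored data. We know of no limit theorem for continuously distributed inspection times.

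The full likelihood is well understood. Its maximiser is efficient by the work of Huang [Hua96] for current status data in the Cox model, and of Zeng, Mao and Lin [ZML16] for transformation models with several inspections. Murphy and Van der Vaart [MvdV00] justified the profile likelihood.

Our method comes from Franssen, Nguyen and Van der Vaart [FNV24], who build on [CR15]. They treat semiparametric mixtures with species sampling priors. They realise the least favourable submodel as a change of the latent variables, and observe that the prior only feels this change through the $K_n$ atoms occupied by the sample. Each atom contributes a factor $1+O(n^{-1/2})$, so the change is free when $K_n=o(\sqrt n)$. They do not consider ranks or censoring.

### 1.4 Our results

We apply this argument to $M_n$. In Section 2 we write $M_n$ as an integral of the likelihood over step functions $h$, whose jumps play the role of the atoms. The number of atoms turns out to be of exact order $\sqrt n$. Moving them therefore has a cost of order one, and this cost is the bias.

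To state it, let $f(c\mid x)=\partial_cF(c\mid x)$. Let $g(c\mid x)$ be the intensity of the inspection times, so that $E\sum_{j\le N}\varphi(C_j,X)=E\int\varphi(c,X)g(c\mid X)\,dc$. Define
$$\gamma(c)=E\big[g(c\mid X)f(c\mid X)\big],\qquad \dot F(c\mid x)=\psi\big(h_0(c)+\theta_0^Tx\big)\big(x+w^*(c)\big),$$
with $\dot F(-\infty\mid x)=0$, and
$$B=E\sum_{j=1}^N\frac1{\sqrt{\gamma(C_j)}}\left\{\partial_c\dot F(C_j\mid X)-f(C_j\mid X)\,\frac{\dot F(C_j\mid X)-\dot F(C_{j-1}\mid X)}{F(C_j\mid X)-F(C_{j-1}\mid X)}\right\}.\tag{1}$$

In Section 3 we prove that
$$\sqrt n(\hat\theta_n-\theta_0)\rightsquigarrow N\big(\tilde I^{-1}B,\ \tilde I^{-1}\big),$$
and that the posterior satisfies a Bernstein-von Mises theorem in total variation with the same shift. A correction without tuning parameters restores efficiency and coverage.

Sections 4 to 6 show that $B$ does not vanish in standard designs. For two groups and current status data, in both the proportional hazards and the proportional odds model, $B\ne0$ whenever $\theta_0\neq0$ and the inspection time is independent of the group. If the inspection time depends on the group, the limiting coverage can be arbitrarily close to zero, even at $\theta_0=0$.

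## 2 Posterior consistency

The following assumptions hold throughout.

**Assumption 1.** The density $\psi$ is positive, log-concave and continuously differentiable, and $|\psi'/\psi|\lesssim1+|\log\psi|$.

This holds for the extreme value, logistic and normal densities.

**Assumption 2.** The covariate is bounded, $\Theta$ is compact, and $\theta_0$ is an interior point. The function $h_0$ is continuously differentiable on $[a,b]$, with $h_0'>0$.

**Assumption 3.** The number $N\ge1$ is bounded. Given $X=x$, the inspection times have a subdensity $g_k(c_1,\dots,c_k\mid x)$ on the event $\{N=k\}$. It is continuously differentiable on $[a,b]^k$, and it is bounded together with its gradient, uniformly in $x$. For some $\epsilon_0>0$ it vanishes unless $c_{j+1}-c_j\ge\epsilon_0$ for all $j$. Finally, $\inf_{c\in[a,b]}Eg(c\mid X)>0$.

**Assumption 4.** For every $t\ne0$ we have $\inf_wE\sum_{j\le N}(t^TX+w(C_j))^2>0$.

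The last infimum is a quadratic form in $t$. Together with Assumption 3 this gives
$$E\sum_{j\le N}\big(t^TX+w(C_j)\big)^2\gtrsim|t|^2+\|w\|_2^2.\tag{2}$$
The assumptions also imply that $p_0$ is bounded away from zero.

We write $A$ for constants that do not depend on $n$ and may change from line to line. Let $\bar y$ bound $|\theta^TX|$ on $\Theta$, and put
$$\psi^*(z)=\sup_{|y|\le\bar y+1}\psi(z+y)^{1/2}.$$
This function is bounded and integrable, because a log-concave density has exponential tails.

Let $\mathcal H$ be the set of nondecreasing maps $[a,b]\to[-\infty,\infty)$. Fix $\eta_0\in(0,1)$ such that $h_0(C_{j+1})-h_0(C_j)\ge3\eta_0$ almost surely. For $h\in\mathcal H$ define
$$\bar h=\big(h\vee(h_0-\eta_0)\big)\wedge(h_0+\eta_0),\qquad \rho^2=\rho^2(\theta,h)=|\theta-\theta_0|^2+\|\bar h-h_0\|_2^2.$$
Then $\bar h\in\mathcal H$, and $p_{\theta,\bar h}$ is bounded away from zero.

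We first identify the atoms. Almost surely, the finite $R_i$ are distinct. A *chain* $\omega$ consists of a set $S\subset\{i:R_i<\infty\}$ and levels $(z_i)_{i\in S}$ that increase with $R_i$. We call the elements of $S$ its *atoms* and write $K=\#S$. A chain defines the step function
$$h_\omega(c)=\max\{z_i:\ i\in S,\ R_i\le c\},\qquad c\in[a,b],$$
with $\max\emptyset=-\infty$. The symbol $\int d\omega$ means summation over $S$ and Lebesgue integration over the levels.

**Lemma 1.** *We have $M_n(\theta)=\int W_\theta(\omega)\,d\omega$, where*
$$W_\theta(\omega)=\prod_{i\in S}\psi(z_i+\theta^TX_i)\prod_{i\notin S}p_{\theta,h_\omega}(O_i).$$

*Proof.* Let $z\in\mathbb R^n$ have distinct coordinates. Order the subjects with finite $R_i$ by $R_i$, and let $S$ consist of those at which $z_i$ sets a new maximum. This defines a chain $\omega$, and $h_\omega(c)=\max\{z_i:R_i\le c\}$.

Now $z\in D_n$ if and only if $z_i>h_\omega(L_i)$ for all $i$. For $i\in S$ this is automatic. Hence $z$ lies in $D_n$ and has chain $\omega$ precisely when it has the given levels on $S$ and
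$$h_\omega(L_i)<z_i<h_\omega(R_i)\qquad\text{for all }i\notin S.\tag{3}$$
Integrating over these intervals gives the claim. ∎

Without covariates, $h_\omega$ corresponds to the lower fiducial bound of [CHK24]. We write $\mathbb E_\theta$ for expectation over chains with density $W_\theta/M_n(\theta)$, with the data held fixed.

Next we need uniform bounds on the likelihood. Following a standard device [vdG93], put
$$m_{\theta,h}=\log\frac{p_{\theta,h}+p_0}{2p_0},\qquad\text{so that}\qquad \frac{p_{\theta,h}}{p_0}\le e^{2m_{\theta,h}}\quad\text{and}\quad e^{-2m_{\theta,h}}\le4.$$
Also put $\chi_h(O)=\sum_{j\le N}(\bar h-h_0)^2(C_j)$. The next lemma is proved in the appendix.

**Lemma 2.** *There is $\kappa>0$ such that, uniformly over $\Theta\times\mathcal H$,*
$$2n\mathbb P_nm_{\theta,h}\le-4\kappa n\rho^2+o_P(\sqrt n),\tag{4}$$
$$n\mathbb P_n\chi_h\le An\rho^2+o_P(\sqrt n),\tag{5}$$
$$n\mathbb P_n\log(p_{\theta,\bar h}/p_0)\ge-An\rho^2-o_P(\sqrt n).\tag{6}$$

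It remains to count chains, to a precision $e^{o(\sqrt n)}$. Near the truth, turning an observation into an atom multiplies $W_\theta$ by about
$$r(O)=1\{R<\infty\}\,\psi\big(h_0(R)+\theta_0^TX\big)/p_0(O).$$
For a bounded measurable function $\varphi$ of $O$, let $\mu_\varphi$ be the density of the measure $P_0[re^\varphi1\{R\in\cdot\}]$ on $[a,b]$. Define
$$J(\varphi)=2\int_a^b\sqrt{\mu_\varphi(c)h_0'(c)}\,dc.$$
Conditioning on $(X,N,C)$ shows that $\mu_0h_0'=\gamma$. Expanding the square root gives, as $\|\varphi\|_\infty\to0$,
$$J(\varphi)=J(0)+\nu(\varphi)+O(\|\varphi\|_\infty^2),\qquad \nu(\varphi):=P_0\Big[r\varphi\,\frac{h_0'(R)}{\sqrt{\gamma(R)}}\Big].\tag{7}$$

The two lemmas below use the block method for increasing subsequences [DZ95]; compare also [LP81]. For an integer $Q$, split $[a,b]$ into blocks $I_j=(c_{j-1},c_j]$ of equal length, $j=1,\dots,Q$. Put $\lambda_j=h_0(c_j)-h_0(c_{j-1})$.

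Let $e_k$ be the $k$-th elementary symmetric polynomial. For numbers $\xi_i\ge0$ and a function $\zeta\ge0$, the chains with atoms in a given index set satisfy
$$\int\prod_{i\in S}\xi_i\zeta(z_i)\,d\omega=\sum_{k\ge0}e_k(\xi)\frac{(\int\zeta)^k}{k!}\le\exp\Big(2\sqrt{\textstyle\sum_i\xi_i\int\zeta}\Big).\tag{8}$$
Here we used $e_k(\xi)\le(\sum_i\xi_i)^k/k!$ and $\sum_kx^k/k!^2\le e^{2\sqrt x}$.

**Lemma 3.** *Let $\varphi$ be bounded and measurable. Suppose that weights $u_i=u_i(\theta,\omega)\ge0$, $i\in S$, satisfy the following two conditions, with nonrandom constants.*

1. *$u_i\le A\psi^*(z_i)$.*
2. *For every $\epsilon>0$ there is $\eta>0$ such that $u_i\le r(O_i)e^{\varphi(O_i)}+\epsilon$ whenever $|\theta-\theta_0|\le\eta$ and $|h_\omega-h_0|\le\eta$ at the finite endpoints of $(L_i,R_i]$.*

*Then*
$$\sup_{\theta\in\Theta}\ \log\int e^{-\kappa n\rho^2(\theta,h_\omega)}\prod_{i\in S}u_i\,d\omega\le\sqrt n\,J(\varphi)+o_P(\sqrt n).$$

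*Proof.* Fix $Q\ge3$ and $\epsilon>0$, and take $\eta\le\epsilon\wedge\eta_0$ as in condition 2. Since $h_\omega$ is monotone and $h_0$ is uniformly continuous, there is $\delta\in(0,\eta)$ such that $\rho\le\delta$ implies $|h_\omega-h_0|\le\eta$ on $[c_1,c_{Q-1}]$.

By condition 1 and (8), the chains with $\rho>\delta$ contribute at most $\exp(-\kappa n\delta^2+A\sqrt n)$, which tends to zero.

For the other chains, group the atoms by the block that contains $R_i$, and drop the order constraints between blocks. This bounds the integral by a product over the blocks. We apply (8) to each factor.

- In the first and the last block we take $\xi_i=A$ and $\zeta=\psi^*$.
- In another block $I_j$, the levels lie in $[h_0(c_{j-1})-\epsilon,h_0(c_j)+\epsilon]$. We take the indicator of this interval for $\zeta$, and
$$\xi_i=r(O_i)e^{\varphi(O_i)}+\epsilon+A1\{L_i\in I_1\}.$$
This bounds $u_i$ by condition 1 if $L_i\in I_1$, and by condition 2 otherwise.

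The resulting bound does not depend on $\theta$. By the law of large numbers, its logarithm divided by $\sqrt n$ converges in probability. As $\epsilon\downarrow0$, the limit tends to a number no larger than
$$2\sum_j\Big(\lambda_j\int_{I_j}\mu_\varphi\Big)^{1/2}+A\sum_j\big(\lambda_j\,P_0(R\in I_j,\,L\in I_1)\big)^{1/2}+AQ^{-1/2}.$$
The middle term is $O(Q^{-1/2})$ by the Cauchy-Schwarz inequality. The first term tends to $J(\varphi)$ as $Q\to\infty$, because the block averages of $\mu_\varphi$ and $h_0'$ converge in $L_1$. ∎

Write $\Lambda_n=\prod_ip_0(O_i)$.

**Lemma 4.** *If $\delta_n=o(n^{-1/4})$, then uniformly over $|\theta-\theta_0|\le\delta_n$,*
$$\log\big(M_n(\theta)/\Lambda_n\big)\ge\sqrt n\,J(0)-o_P(\sqrt n).$$

*Proof.* Take $Q=\lceil n^{1/3}\rceil$ blocks, and put
$$k_j=\Big\lfloor\Big(n\lambda_j\int_{I_j}\mu_0\Big)^{1/2}\Big\rfloor\asymp n^{1/6},\qquad U_j=\sum_{i:R_i\in I_j}r(O_i).$$
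Then $2\sum_jk_j=\sqrt nJ(0)+o(\sqrt n)$. Each $U_j$ has mean $n\int_{I_j}\mu_0\asymp n^{2/3}$ and variance $O(n^{2/3})$. Chebyshev's inequality and a union bound give $U_j=(1+o_P(1))\,n\int_{I_j}\mu_0$, uniformly in $j$.

We keep only the following chains. The subject with the smallest $R_i$ is an atom, with level in $(h_0(a)-n^{-1/3},h_0(a))$. In addition, each block $I_j$ contains exactly $k_j$ atoms, with levels in $(h_0(c_{j-1}),h_0(c_j))$.

For such a chain let $h=h_\omega\vee(h_0(a)-n^{-1/3})$. Then $\|h-h_0\|_\infty\lesssim n^{-1/3}$, so $h=\bar h$ for large $n$, and $n\rho^2(\theta,h)=o(\sqrt n)$. Moreover $h\ge h_\omega$, with equality at every $R_i$. Hence $p_{\theta,h_\omega}(O_i)\ge p_{\theta,h}(O_i)$. By (6), and since $K=O(\sqrt n)$,
$$\frac{W_\theta(\omega)}{\Lambda_n}\ge\prod_{i=1}^n\frac{p_{\theta,h}}{p_0}(O_i)\prod_{i\in S}\frac{\psi(z_i+\theta^TX_i)}{p_{\theta,h}(O_i)}\ge e^{-o_P(\sqrt n)}\prod_{i\in S}r(O_i).$$

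We integrate the last product over the chosen chains. The first atom gives a factor of order $n^{-1/3}$. Selecting the atoms of block $j$ one at a time shows that this block gives at least
$$\frac{(U_j-k_j\|r\|_\infty)^{k_j}}{k_j!}\cdot\frac{\lambda_j^{k_j}}{k_j!}=\exp\big(2k_j(1+o_P(1))\big),$$
by Stirling's formula, uniformly in $j$. Multiplying over the blocks finishes the proof. ∎

**Lemma 5.** *There is a sequence with $n^{-1/3}\le\delta_n=o(n^{-1/4})$ such that, with probability tending to one,*
$$\sup_{\theta\in\Theta:\,|\theta-\theta_0|>\delta_n}M_n(\theta)/M_n(\theta_0)\le e^{-\kappa n^{1/3}}.$$

*Proof.* Write $m=m_{\theta,h_\omega}$. Then
$$\frac{W_\theta(\omega)}{\Lambda_n}\le e^{2n\mathbb P_nm}\prod_{i\in S}u_i^0,\qquad u_i^0:=e^{-2m(O_i)}\,\frac{\psi(z_i+\theta^TX_i)}{p_0(O_i)}.\tag{9}$$
Since $z_i=h_\omega(R_i)$ for $i\in S$, the weights $u_i^0$ satisfy the conditions of Lemma 3 with $\varphi=0$. Combining (4) with Lemmas 3 and 4 gives, uniformly over $\Theta$,
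$$\log\frac{M_n(\theta)}{M_n(\theta_0)}\le-3\kappa n|\theta-\theta_0|^2+o_P(\sqrt n).$$
Now let $n^{1/4}\delta_n$ tend to zero slowly enough. ∎

The constants in Lemmas 3 and 4 match. This is what gives the rate $o(n^{-1/4})$ needed below; cruder counts would only give $O(n^{-1/4})$.

## 3 Semiparametric Bernstein-von Mises theorem

By Lemma A.1, $\tilde I$ is nonsingular and $w^*$ is continuously differentiable. Extend $w^*\circ h_0^{-1}$ to a continuously differentiable map $v:\mathbb R\to\mathbb R^d$ with compact support. Composing with $h_0^{-1}$ in this way is a device from [Hua96].

For small $t\in\mathbb R^d$, the map $z\mapsto z+t^Tv(z)$ is an increasing bijection of $\mathbb R$. It therefore leaves $D_n$ invariant. As in [FNV24], we substitute it for the latent variables:
$$M_n(\theta+t)=\int_{D_n}\prod_i\psi\big(z_i+t^Tv(z_i)+(\theta+t)^TX_i\big)\big(1+t^Tv'(z_i)\big)\,dz.$$
Since $|\psi'|\lesssim\psi^{1/2}$, we may differentiate under the integral at $t=0$. Observation $i$ contributes the score $\sigma_\theta(z_i,X_i)$, where
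$$\sigma_\theta(z,x)=v'(z)+\big(x+v(z)\big)\frac{\psi'}{\psi}(z+\theta^Tx).$$

If $i$ is not an atom, we average this score over the interval (3). The result is $s_{\theta,h_\omega}(O_i)$, where
$$s_{\theta,h}(O)=\frac1{p_{\theta,h}(O)}\Big[\big(X+v(z)\big)\psi(z+\theta^TX)\Big]_{z=h(L)}^{z=h(R)}.$$
Note that $s_{\theta_0,h_0}=\tilde\ell$. We obtain the exact identity
$$\nabla\log M_n(\theta)=\mathbb E_\theta\big[n\mathbb P_ns_{\theta,\bar h_\omega}+\Gamma_\theta(\omega)\big],\tag{10}$$
with
$$\Gamma_\theta(\omega)=\sum_{i\in S}\big(\sigma_\theta(z_i,X_i)-s_{\theta,\bar h_\omega}(O_i)\big)+\sum_{i\notin S}\big(s_{\theta,h_\omega}-s_{\theta,\bar h_\omega}\big)(O_i).$$
The first sum is the cost of moving the atoms. The second corrects for the truncation of $h_\omega$.

The theorem rests on two statements, which we verify after its proof. The first is a likelihood expansion: uniformly over $\Theta\times\mathcal H$,
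$$\big|\sqrt n\,\mathbb P_ns_{\theta,\bar h}-\mathbb G_n\tilde\ell+\tilde I\sqrt n(\theta-\theta_0)\big|\le A\sqrt n\rho^2+o_P(1).\tag{11}$$
The second evaluates the change of measure: for every $\delta_n=o(n^{-1/4})$,
$$\sup_{|\theta-\theta_0|\le\delta_n}\Big(\big|n^{-1/2}\,\mathbb E_\theta\Gamma_\theta-B\big|+\sqrt n\,\mathbb E_\theta\rho^2(\theta,h_\omega)\Big)=o_P(1).\tag{12}$$

**Theorem 6.** *Let Assumptions 1 to 4 hold, let $B$ be given by (1), and put $\Delta_n=\tilde I^{-1}(\mathbb G_n\tilde\ell+B)$.*

1. *For every $\delta_n=o(n^{-1/4})$, uniformly over $|\theta-\theta_0|\le\delta_n$,*
$$n^{-1/2}\nabla\log M_n(\theta)=\mathbb G_n\tilde\ell+B-\tilde I\sqrt n(\theta-\theta_0)+o_P(1).$$
2. *If the prior density is continuous and positive at $\theta_0$, then*
$$\big\|\Pi_n\big(\sqrt n(\theta-\theta_0)\in\cdot\big)-N(\Delta_n,\tilde I^{-1})\big\|_{TV}=o_P(1).$$
3. *We have $\sqrt n(\hat\theta_n-\theta_0)=\Delta_n+o_P(1)\rightsquigarrow N(\tilde I^{-1}B,\tilde I^{-1})$. The statistic $2\log(M_n(\hat\theta_n)/M_n(\theta_0))$ is asymptotically chi-square with $d$ degrees of freedom and noncentrality $B^T\tilde I^{-1}B$.*

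*Proof.* Part 1 follows by inserting (11) and (12) in (10).

Take $\delta_n$ from Lemma 5. Integrating part 1 along a segment gives, uniformly over $|u|\le\sqrt n\delta_n$,
$$\log\frac{M_n(\theta_0+u/\sqrt n)}{M_n(\theta_0)}=u^T\tilde I\Delta_n-\tfrac12u^T\tilde Iu+|u|\,o_P(1).\tag{13}$$

The posterior density of $u=\sqrt n(\theta-\theta_0)$ is proportional to $(\pi M_n)(\theta_0+u/\sqrt n)/M_n(\theta_0)$. By Lemma 5, the integral of this function over $|u|>\sqrt n\delta_n$ is at most $n^{d/2}e^{-\kappa n^{1/3}}$, with probability tending to one. On the remaining set we use (13), the tightness of $\Delta_n$ and dominated convergence. It follows that the function is within $o_P(1)$ in $L_1(\mathbb R^d)$ of
$$\pi(\theta_0)\exp\big(u^T\tilde I\Delta_n-\tfrac12u^T\tilde Iu\big).$$
The integral of the latter is bounded away from zero. Normalising gives part 2.

By Lemma 5, with probability tending to one $|\hat\theta_n-\theta_0|\le\delta_n$. Then $\hat\theta_n$ is an interior point and the gradient vanishes there. Part 3 follows from part 1, equation (13) and the central limit theorem. ∎

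For $d=1$, the equal-tailed credible interval of level $1-\alpha$ therefore has limiting coverage
$$\Phi(z_{\alpha/2}-\beta)-\Phi(-z_{\alpha/2}-\beta),\qquad\beta=|B|/\sqrt{\tilde I},\tag{14}$$
where $z_{\alpha/2}$ is the upper normal quantile. This is less than $1-\alpha$ unless $B=0$.

### 3.1 Verifying the likelihood expansion

**Lemma 7.** *Statement (11) holds.*

*Proof.* We have $\sqrt n\,\mathbb P_ns_{\theta,\bar h}=\mathbb G_n\tilde\ell+\mathbb G_n(s_{\theta,\bar h}-\tilde\ell)+\sqrt nP_0s_{\theta,\bar h}$. By Lemma A.2, the middle term has norm at most $A\sqrt n\rho^2+o_P(1)$.

For the last term, fix $(X,N,C)$. Let $p_j$ and $s_j$ be the values of $p_{\theta,\bar h}$ and $s_{\theta,\bar h}$ when $(L,R]=(C_{j-1},C_j]$. Let $p_j^0$ and $\tilde\ell_j$ be their values at the truth. The sum $\sum_jp_js_j$ telescopes to zero. Hence
$$\sum_jp_j^0s_j=-\sum_j(p_j-p_j^0)\tilde\ell_j-\sum_j(p_j-p_j^0)(s_j-\tilde\ell_j).$$
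As functions of $(\theta,\bar h(C_1),\dots,\bar h(C_N))$, the $s_j$ are Lipschitz and the $p_j$ have bounded second derivatives. Expanding $p_j$ and taking expectations gives
$$P_0s_{\theta,\bar h}=-P_0\Big[\tilde\ell\,\big(\dot\ell^T(\theta-\theta_0)+\mathcal A(\bar h-h_0)\big)\Big]+O(\rho^2)=-\tilde I(\theta-\theta_0)+O(\rho^2).$$
The last step uses that $\tilde\ell$ is orthogonal to the range of $\mathcal A$. ∎

### 3.2 Verifying the change of measure

Near the truth, the cost of moving one atom is the bounded function
$$\varphi_0(O)=1\{R<\infty\}\big(\sigma_{\theta_0}(h_0(R),X)-\tilde\ell(O)\big).$$
Since $f(c\mid x)\,\sigma_{\theta_0}(h_0(c),x)=\partial_c\dot F(c\mid x)$, conditioning on $(X,N,C)$ in (7) gives
$$\nu(\varphi_0)=B.\tag{15}$$
We find the total cost from its Laplace transform.

**Lemma 8.** *There is $t_0>0$ with the following property. For fixed $|t|\le t_0$ and $\tau\in\mathbb R$, and for $\delta_n=o(n^{-1/4})$, uniformly over $|\theta-\theta_0|\le\delta_n$,*
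$$\log\mathbb E_\theta\exp\big(t^T\Gamma_\theta+\tau K+\kappa n\rho^2\big)\le\sqrt n\,\big(J(t^T\varphi_0+\tau)-J(0)\big)+o_P(\sqrt n).\tag{16}$$
*Consequently (12) holds. Moreover, under the law $\mathbb E_{\theta_0}$ of the chain,*
$$K/\sqrt n\to\int_a^b\sqrt{\gamma(c)}\,dc\qquad\text{in probability.}$$

*Proof.* Write $h=h_\omega$ and $m=m_{\theta,h}$. We only need to consider chains with $W_\theta(\omega)>0$.

**Step 1: observations that are not atoms.** By Assumption 1 there are constants $A_1,A_2>0$ with
$$|\sigma_\theta(z,x)|\le A_1+A_2\log\big(1/\psi(z+\theta^Tx)\big).\tag{17}$$
The function $s_{\theta,h}$ is the conditional mean of $\sigma_\theta$ on an interval of probability $p_{\theta,h}$. By Jensen's inequality,
$$|s_{\theta,h}|\le A_1+2A_2\log\Big(\frac{\int\psi^{1/2}}{p_{\theta,h}}\Big).$$
Since $s_{\theta,\bar h}$ is bounded, $|s_{\theta,h}-s_{\theta,\bar h}|\le A_3(1+\log(1/p_{\theta,h}))$ for a constant $A_3$.

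Put $x=p_{\theta,h}/p_0$, and suppose that $\alpha=A_3|t|\le1$. We have $x^{1-\alpha}\le x+\alpha\le(1+4\alpha)\big(\tfrac{1+x}2\big)^2$. Therefore
$$\frac{p_{\theta,h}}{p_0}\,e^{t^T(s_{\theta,h}-s_{\theta,\bar h})}\le\Big(\frac e{p_0}\Big)^\alpha x^{1-\alpha}\le e^{2m+A|t|}.$$
If $h=\bar h$ at the endpoints of the observation, then the left side is at most $e^{2m}$. The number of other observations is at most $\eta_0^{-2}n\mathbb P_n\chi_h$.

By (4) and (5), we may choose $t_0$ so small that, for $|t|\le t_0$,
$$\frac{W_\theta(\omega)}{\Lambda_n}\,e^{t^T\Gamma_\theta+\tau K+\kappa n\rho^2}\le e^{-\kappa n\rho^2+o_P(\sqrt n)}\prod_{i\in S}u_i,\tag{18}$$
uniformly in $\theta$ and $\omega$. Here, with $u_i^0$ from (9),
$$u_i=u_i^0\exp\Big(t^T\big(\sigma_\theta(z_i,X_i)-s_{\theta,\bar h}(O_i)\big)+\tau\Big).$$

**Step 2: the atoms.** Decrease $t_0$ so that $A_2t_0\le1/2$. Then (17) gives $u_i\le A\psi^*(z_i)$. By uniform continuity on compact sets, the second condition of Lemma 3 holds with $\varphi=t^T\varphi_0+\tau$. We integrate (18) using Lemma 3, and bound the normalising constant using Lemma 4. This proves (16).

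**Step 3: consequences.** Jensen's inequality in (16), with $t=0$ and $\tau=0$, gives $n\mathbb E_\theta\rho^2=o_P(\sqrt n)$. For general $t$ and $\tau=0$, it gives together with (7) and (15)
$$t^T\big(n^{-1/2}\,\mathbb E_\theta\Gamma_\theta-B\big)\le A|t|^2+o_P(1),$$
uniformly in $\theta$. Apply this with $t$ equal to $\pm\epsilon$ times each coordinate vector, and let $\epsilon\downarrow0$. This proves (12).

Finally, $J(\tau)=e^{\tau/2}J(0)$ and $J(0)=2\int\sqrt\gamma$. Markov's inequality in (16), with $t=0$ and small $\tau$ of either sign, gives the limit of $K/\sqrt n$. ∎

### 3.3 Removing the bias

The bias is deterministic and its order is known. It can therefore be estimated by a split-sample jackknife in the manner of [Que49]. Split the sample into two parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Let $\bar\theta_n$ be the average of the two maximum rank likelihood estimators, and put
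$$\hat b_n=\frac{\bar\theta_n-\hat\theta_n}{\sqrt2-1}.$$

**Corollary 9.** *The estimator $\hat\theta_n-\hat b_n$ is efficient. For a prior as in Theorem 6, the posterior law of $\sqrt n(\theta-\hat b_n-\theta_0)$ is within $o_P(1)$ of $N(\tilde I^{-1}\mathbb G_n\tilde\ell,\tilde I^{-1})$ in total variation.*

*Proof.* Applying Theorem 6 to both parts gives
$$\sqrt n(\bar\theta_n-\theta_0)=\tilde I^{-1}\big(\mathbb G_n\tilde\ell+\sqrt2\,B\big)+o_P(1).$$
Hence $\sqrt n\,\hat b_n\to\tilde I^{-1}B$ in probability. Both claims now follow from Theorem 6. ∎

## 4 Current status data

Our examples have a single inspection time $C$, in which case the bias is explicit. Below, $\psi$, $\psi'$ and $\Psi$ are evaluated at $h_0(c)+\theta_0^TX$, and
$$\varpi=\frac{\psi^2}{\Psi(1-\Psi)}.$$
Let $E_c^\psi$ and $E_c^\varpi$ denote expectation under the law of $X$ given $C=c$, reweighted by $\psi$ and by $\varpi$ respectively.

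Here $P_0|\dot\ell+\mathcal Aw|^2=E[\varpi\,|X+w(C)|^2]$, so $w^*(c)=-E_c^\varpi X$. Formula (1) becomes
$$B=\int_a^b\sqrt{\gamma(c)}\left\{\frac{w^{*\prime}(c)}{h_0'(c)}+E_c^\psi\Big[\big(X+w^*(c)\big)\Big(\frac{\psi'}\psi-\frac\psi\Psi\Big)\Big]\right\}dc.\tag{19}$$

If $\theta_0=0$, the weights do not depend on $X$ and the second term vanishes. For every link we then have
$$B=-\int_a^b\frac{\sqrt{\gamma(c)}}{h_0'(c)}\,\frac{d}{dc}E[X\mid C=c]\,dc.\tag{20}$$

## 5 Proportional hazards

### 5.1 Model

Take $\Psi(z)=1-\exp(-e^z)$. Then $M_n$ is the sum of Cox's partial likelihood over all compatible rankings, and $\hat\theta_n$ is the estimator of [Sat96].

### 5.2 Bernstein-von Mises

**Proposition 10.** *Consider current status data with $X\in\{0,1\}$, under Assumptions 2 to 4.*

1. *If $C$ is independent of $X$ and $\theta_0\ne0$, then $B$ is nonzero and has the sign of $\theta_0$.*
2. *If $\theta_0=0$ and $c\mapsto P(X=1\mid C=c)$ is monotone and not constant, then $B\ne0$.*

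*Proof.* Part 2 is immediate from (20).

For part 1, put $y=\exp(h_0(c)+\theta_0X)$ and $q=y/(1-e^{-y})$. Then $q>1$, and $q$ is strictly increasing in $y$. Direct computation gives
$$\varpi=q\psi,\qquad\frac{\psi'}\psi-\frac\psi\Psi=1-q,\qquad\partial_c\log\varpi=(2-q)h_0'.$$
By independence, $w^{*\prime}/h_0'=\operatorname{Cov}_c^\varpi(X,q)$. Moreover $E_c^\psi[(X+w^*)q]=0$. The expression in braces in (19) is therefore
$$\operatorname{Cov}_c^\varpi(X,q)+E_c^\psi X-E_c^\varpi X=\operatorname{Cov}_c^\varpi(X,q)+\frac{\operatorname{Cov}_c^\varpi(X,1/q)}{E_c^\varpi(1/q)}.$$
Let $\pi_0,\pi_1$ be the probabilities of the two groups under $E_c^\varpi$, and let $q_0,q_1$ be the corresponding values of $q$. The last display equals
$$\pi_0\pi_1(q_1-q_0)\Big(1-\frac1{\pi_0q_1+\pi_1q_0}\Big).$$
The last factor is positive, and $q_1-q_0$ has the sign of $\theta_0$. ∎

Thus the rank likelihood exaggerates the effect when both groups are inspected alike. When there is no effect but one group tends to be inspected later, as in part 2, its likelihood ratio test rejects too often.

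## 6 Proportional odds

### 6.1 Model

Take $\Psi(z)=e^z/(1+e^z)$. Then $\varpi=\psi=\Psi(1-\Psi)$ and $\psi'/\psi=1-2\Psi$.

### 6.2 Bernstein-von Mises

**Proposition 11.** *Consider current status data under Assumptions 2 to 4.*

1. *If $C$ is independent of $X\in\mathbb R^d$ and $\theta_0\ne0$, then $\theta_0^TB>0$.*
2. *There are designs with $d=1$ and $\theta_0=0$ for which the limiting coverage (14) is arbitrarily close to zero.*

*Proof.* By independence, $w^{*\prime}/h_0'=2\operatorname{Cov}_c^\psi(X,\Psi)$. Also $\psi'/\psi-\psi/\Psi=-\Psi$. So (19) reduces to
$$B=\int_a^b\sqrt{\gamma(c)}\,\operatorname{Cov}_c^\psi(X,\Psi)\,dc.$$
The variable $\theta_0^TX$ is nondegenerate by Assumption 4, and $\Psi$ is a strictly increasing function of it. This proves part 1.

For part 2, let $C$ be uniform on $[1,2]$, let $X\in\{0,1\}$ with $P(X=1\mid C=c)=c-1$, and let $h_0(c)=\epsilon(c-3/2)$ on $[1,2]$. By (20),
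$$B=-\epsilon^{-1/2}\int_{-1/2}^{1/2}\psi(\epsilon y)^{1/2}\,dy,\qquad\tilde I=\int_{-1/2}^{1/2}\big(\tfrac14-y^2\big)\psi(\epsilon y)\,dy.$$
As $\epsilon\downarrow0$ we have $|B|\to\infty$ and $\tilde I\to1/24$. ∎

The effect is already large for $\epsilon=1$. There $\beta\approx2.44$, and a 95% credible interval has limiting coverage of about 32%.

## 7 Conclusion

The rank likelihood for interval-censored data does not really remove the baseline. It averages the likelihood over step functions, which have about $\sqrt n\int\sqrt\gamma$ jumps. Moving these jumps in the least favourable direction adds the constant $B$ to the normalised score. The resulting inference has the efficient spread, but its centre is wrong unless $B=0$. Two further fits on half samples repair it.

Our assumptions require continuously distributed and separated inspection times. They exclude discrete inspection schedules and samples in which some event times are observed exactly. The number of atoms can be of a different order in those designs, and we make no claim about them.

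## References

[BR97] P. J. Bickel and Y. Ritov. Local asymptotic normality of ranks and covariates in transformation models. In *Festschrift for Lucien Le Cam*. Springer, 1997.

[CHK24] Y. Cui, J. Hannig and M. R. Kosorok. A unified nonparametric fiducial approach to interval-censored data. *J. Amer. Statist. Assoc.* 119, 2024.

[CR15] I. Castillo and J. Rousseau. A Bernstein-von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* 43, 2015.

[DZ95] J.-D. Deuschel and O. Zeitouni. Limiting curves for i.i.d. records. *Ann. Probab.* 23, 1995.

[FNV24] S. Franssen, J. Nguyen and A. W. van der Vaart. The Bernstein-von Mises theorem for semiparametric mixtures. arXiv:2412.00219, 2024.

[GFSZ98] W. B. Goggins, D. M. Finkelstein, D. A. Schoenfeld and A. M. Zaslavsky. A Markov chain Monte Carlo EM algorithm for analyzing interval-censored data under the Cox proportional hazards model. *Biometrics* 54, 1998.

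[GSZ05] M. G. Gu, L. Sun and G. Zuo. A baseline-free procedure for transformation models under interval censorship. *Lifetime Data Anal.* 11, 2005.

[GWH14] M. G. Gu, Y. Wu and B. Huang. Partial marginal likelihood estimation for general transformation models. *J. Multivariate Anal.* 123, 2014.

[HB26] P. Hoff and S. Basu. Extended rank regression for all ordinal data. arXiv:2607.25006, 2026.

[HNW14] P. D. Hoff, X. Niu and J. A. Wellner. Information bounds for Gaussian copulas. *Bernoulli* 20, 2014.

[Hua96] J. Huang. Efficient estimation for the proportional hazards model with interval censoring. *Ann. Statist.* 24, 1996.

[KP73] J. D. Kalbfleisch and R. L. Prentice. Marginal likelihoods based on Cox's regression and life model. *Biometrika* 60, 1973.

[LP81] V. Lifschitz and B. Pittel. The number of increasing subsequences of the random permutation. *J. Combin. Theory Ser. A* 31, 1981.

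[MvdV00] S. A. Murphy and A. W. van der Vaart. On profile likelihood. *J. Amer. Statist. Assoc.* 95, 2000.

[Que49] M. H. Quenouille. Approximate tests of correlation in time-series. *J. Roy. Statist. Soc. Ser. B* 11, 1949.

[Sat96] G. A. Satten. Rank-based inference in the proportional hazards model for interval censored data. *Biometrika* 83, 1996.

[SG86] S. G. Self and E. A. Grossman. Linear rank tests for interval-censored data with application to PCB levels in adipose tissue of transformer repair workers. *Biometrics* 42, 1986.

[vdG93] S. van de Geer. Hellinger-consistency of certain nonparametric maximum likelihood estimators. *Ann. Statist.* 21, 1993.

[vdV98] A. W. van der Vaart. *Asymptotic Statistics*. Cambridge University Press, 1998.

[ZML16] D. Zeng, L. Mao and D. Y. Lin. Maximum likelihood estimation for semiparametric transformation models with interval-censored data. *Biometrika* 103, 2016.

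## A Technical lemmas

Arguments of the following type are standard for the full likelihood; see [Hua96, ZML16]. We include proofs under our assumptions.

### A.1 The least favourable direction

**Lemma A.1.** *The direction $w^*$ exists and is continuously differentiable on $[a,b]$. The matrix $\tilde I$ is positive definite.*

*Proof.* Put $\psi_j=\psi(h_0(C_j)+\theta_0^TX)$ and $p_j^0=F(C_j\mid X)-F(C_{j-1}\mid X)$. For $t\in\mathbb R^d$ and a scalar function $w$, let $y_j=\psi_j\,(t^TX+w(C_j))$, with $y_0=y_{N+1}=0$. Since $N$ is bounded and $p_j^0\le1$, inequality (2) gives
$$P_0(t^T\dot\ell+\mathcal Aw)^2=E\sum_{j=1}^{N+1}\frac{(y_j-y_{j-1})^2}{p_j^0}\gtrsim E\sum_{j\le N}y_j^2\gtrsim|t|^2+\|w\|_2^2.$$
So the bounded operator $\mathcal A$ has closed range, $w^*$ exists in $L_2$, and $\tilde I$ is positive definite.

Expanding the squares shows that the normal equation for $w^*$ has the form
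$$a_0(c)\,w^*(c)=\int_a^ba_1(c,c')\,w^*(c')\,dc'+a_2(c).$$
Here $a_0$ is the density of the measure $E\sum_{j\le N}\psi_j^2(1/p_j^0+1/p_{j+1}^0)\delta_{C_j}$, which is bounded away from zero.

Each of $a_0,a_1,a_2$ is a finite sum of integrals, over $x$ and the remaining inspection times, of products of $g_k$ with factors $x$, $\psi_j$ and $1/p_j^0$. These factors have bounded continuous derivatives in the inspection times on the set where all gaps exceed $\epsilon_0/2$. The density $g_k$ vanishes when a gap is less than $\epsilon_0$. By dominated convergence, $a_0,a_1,a_2$ are continuously differentiable. The equation then shows the same for $w^*$. ∎

### A.2 Empirical process bounds

**Lemma A.2.** *Let $k_{\theta,h}$ be one of $m_{\theta,h}$, $\chi_h$, $\log(p_{\theta,\bar h}/p_0)$, or a coordinate of $s_{\theta,\bar h}-\tilde\ell$. For every $\epsilon>0$, uniformly over $\Theta\times\mathcal H$,*
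$$|\mathbb G_nk_{\theta,h}|\le\epsilon\sqrt n\rho^2+o_P(1).$$

*Proof.* The function $H(z)=\int_{-\infty}^z\psi^*$ is bounded, increasing and Lipschitz. For $|y|\le\bar y$ we have $|\Psi(z+y)-\Psi(z'+y)|\lesssim|H(z)-H(z')|$. Since $\psi^*$ is bounded below on compact sets, also $|\bar h_1-\bar h_2|\lesssim|H\circ h_1-H\circ h_2|$. In all four cases this yields
$$|k_{\theta_1,h_1}-k_{\theta_2,h_2}|\lesssim|\theta_1-\theta_2|+\sum_{j\le N}|H\circ h_1-H\circ h_2|(C_j).$$

Uniformly bounded monotone functions have $L_2$ bracketing entropy $O(1/\delta)$ at scale $\delta$ [vdV98, Example 19.11]. By the last display, so does the class $\{k_{\theta,h}\}$. Its bracketing integral is finite, and so it is Donsker [vdV98, Theorem 19.5].

Moreover $k_{\theta_0,h_0}=0$ and $|H\circ h-H\circ h_0|\lesssim|\bar h-h_0|$. Hence $P_0k_{\theta,h}^2\lesssim\rho^2$. By asymptotic equicontinuity, $\mathbb G_nk_{\theta,h}=o_P(1)$ uniformly over $\rho\le n^{-1/8}$. On the complement $\sqrt n\rho^2>n^{1/4}$, while $\sup|\mathbb G_nk_{\theta,h}|=O_P(1)$. ∎

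*Proof of Lemma 2.* By Lemma A.2 it suffices to bound the means.

Clearly $P_0\chi_h\lesssim\rho^2$, which gives (5). The Kullback-Leibler divergence is bounded by the chi-square divergence, and $p_{\theta,\bar h}$ is bounded away from zero. Hence $P_0\log(p_0/p_{\theta,\bar h})\lesssim\rho^2$, which gives (6).

For (4), Pinsker's inequality conditionally on $(X,N,C)$ gives
$$-P_0m_{\theta,h}\gtrsim E\sum_{j\le N}\Big(\Psi\big(h(C_j)+\theta^TX\big)-\Psi\big(h_0(C_j)+\theta_0^TX\big)\Big)^2.$$
Let $w$ be $h-h_0$ truncated to $[-2\bar y-1,2\bar y+1]$. Since $|(\theta-\theta_0)^TX|\le2\bar y$, replacing $h$ by $h_0+w$ does not increase any of the squares. After this replacement all arguments of $\Psi$ lie in a compact set, on which $\psi$ is bounded below. By (2),
$$-P_0m_{\theta,h}\gtrsim E\sum_{j\le N}\big((\theta-\theta_0)^TX+w(C_j)\big)^2\gtrsim|\theta-\theta_0|^2+\|w\|_2^2\ge\rho^2.$$
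Lemma A.2 with a sufficiently small $\epsilon$ now gives (4). ∎
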